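# A first moment proof of the phase transition for Poisson cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Remove from $\mathbb R^d$ the cylinders of radius $1$ around the lines of an isotropic Poisson line process of intensity $u$. Tykesson and Windisch proved that the remaining set has no unbounded component for large $u$ if $d\ge3$, and that it has one, even within a fixed plane, for small $u$ if $d\ge4$. We replace each of their two renormalization schemes by a single union bound. For large $u$ we count walks with step lengths proportional to $1,4,1,16,1,4,1,64,\dots$, and for small $u$ we count chains of distinct lines. A variant of the first count gives a short proof of the theorem of Hilário, Sidoravicius and Teixeira that percolation also occurs for small $u$ when $d=3$.

## 1 Introduction

How densely can straight tunnels be bored through space before the rest falls apart into bounded pieces? In the Poisson cylinder model, proposed by Benjamini, the tunnels are placed at random. Tykesson and Windisch [13] showed that the model has a phase transition. The purpose of this article is to prove their theorem by elementary counting.

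Let $d\ge3$, and let $\omega$ be a Poisson process of lines in $\mathbb R^d$ with intensity $u\mu$, where $u>0$ and $\mu$ is the isometry-invariant measure on lines. The *vacant set* $\mathcal V$ consists of the points at distance greater than $1$ from all lines of $\omega$. A set *percolates* if it has an unbounded connected component. Write $\theta(u)$ for the probability that the origin lies in an unbounded component of $\mathcal V$, and put
$$u_*(d)=\inf\{u>0:\theta(u)=0\}.$$
Almost surely, $\mathcal V$ percolates if $u<u_*(d)$ and does not if $u>u_*(d)$ (Corollary 3.3). The main theorem of [13] states that
$$u_*(d)<\infty\quad\text{for } d\ge3,\tag{1.1}$$
$$u_*(d)>0\quad\text{for } d\ge4.\tag{1.2}$$
We prove (1.1) in Theorem 4.1. We prove (1.2) in Theorem 5.1, in the strong form given in [13]: for small $u$, even $\mathcal V\cap\mathbb R^2$ percolates. This planar statement fails for $d=3$ (Proposition 5.3). Nevertheless $u_*(3)>0$, as was shown in [7], and we reprove this in Theorem 6.1.

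The obstacle in all these results is that correlations decay only like $|x-y|^{1-d}$. Both [13] and [7] overcome it by renormalization. A second proof of (1.2), due to Broman, Elias, Mussini and Tykesson [3, Section 7.4], compares $\mathcal V\cap\mathbb R^2$ with a Boolean model with unbounded radii and then applies a theorem from [1, 10]. Its authors note that it is not shorter than the original. The method closest to our proof of (1.1) is the embedding of binary trees into crossings, which appears in Sznitman's work [12]. Ráth [11] used it for a short proof of the phase transition for random interlacements, and Charbonneau and Michelen [4] use a continuum version, with scales $4^k$, for the Boolean model.

To prove (1.1), we use only that an unbounded connected set meets every large enough sphere around a nearby point. We can therefore walk along an unbounded vacant component with any prescribed step lengths. We take them proportional to $1,4,1,16,\dots$. These lengths have bounded geometric mean, so there are only exponentially many discretized walks. The triangle inequality forces every such walk to move at linear speed, so each has an exponentially small chance of avoiding the lines. The walk corresponds to the leaves of a tree as in [11, 4], read in order. The simplification is that only consecutive distances need to be prescribed, which removes the tree, the crossing events and the induction on scales.

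To prove (1.2), we apply a Peierls argument that counts lines instead of sites. A blocking circuit in the plane gives a chain of cylinders from the positive to the negative half-axis. A shortest such chain uses no cylinder twice, so the expected number of these chains factorizes, and for $d\ge4$ it is bounded by a geometric series. No scales appear. Counting chains of grains is a classical device in continuum percolation; see [6] for branching comparisons and [8] for sticks.

Section 2 fixes notation and states the standard facts we use. Section 3 contains a two-point estimate and the $0$-$1$ law. Sections 4 and 5 prove (1.1) and (1.2). Section 6 treats $d=3$ and is not needed for the theorem of [13].

The letters $c,c'$ stand for positive constants that depend only on $d$ and may differ between occurrences. Any further dependence is displayed, and numbered constants are fixed.

## 2 Notation

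We write $|\cdot|$ for the Euclidean norm and $B(x,r)$ for the closed ball, and we identify $\mathbb R^2$ with $\mathbb R^2\times\{0\}^{d-2}$. For an integer $k\ge1$, let $v(k)$ be the largest $m$ such that $2^m$ divides $k$.

Let $\sigma$ be the uniform probability measure on the unit sphere, and let $\lambda_w$ be Lebesgue measure on the hyperplane $w^\perp$. For a Borel set $L$ of lines,
$$\mu(L)=\int\lambda_w\big(\{z\in w^\perp: z+\mathbb Rw\in L\}\big)\,\sigma(dw).\tag{2.1}$$
This is the normalization of [13]. Denote by $L_r(x)$ the set of lines meeting $B(x,r)$. If $\kappa$ is the volume of the unit ball of $\mathbb R^{d-1}$, then
$$\mu(L_r(x))=\kappa r^{d-1}.\tag{2.2}$$

We regard $\omega$ as a set of lines and denote its law by $\mathbb P_u$. By (2.2), only finitely many cylinders meet any ball, so $\mathcal V$ is open. Connections in $\mathcal V$ or $\mathcal V\cap\mathbb R^2$ can thus be tested with polygonal paths whose inner vertices are rational, and all events below are measurable.

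The restrictions of $\omega$ to disjoint sets are independent, and $\mathbb P_u[\omega\cap L=\emptyset]=e^{-u\mu(L)}$. By the formula for the factorial moments of a Poisson process [9, Chapter 4],
$$\mathbb P_u\big[\text{there are distinct } l_1,\dots,l_k\in\omega \text{ with } l_i\in L^i \text{ for all } i\big]\le\prod_{i=1}^k u\mu(L^i)\tag{2.3}$$
for any Borel sets of lines $L^1,\dots,L^k$.

Finally, we recall planar duality [5, Section 11.2]. Let $o=(\frac12,\frac12)$, and let $\mathbb G$ be the square lattice $o+\mathbb Z^2$. Declare each edge of $\mathbb G$ open or closed. If the open cluster of $o$ is finite, then $o$ is surrounded by a circuit of $\mathbb Z^2$ all of whose edges cross closed edges of $\mathbb G$. We call this a *blocking circuit*. It crosses both horizontal rays from $o$, so it contains sites $(s,0)$ and $(-s',0)$ with $s\ge1$ and $s'\ge0$.

## 3 Preliminary results

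The results of this section also appear in [13, Section 3]. We include their short proofs. Put
$$h(x)=(1+|x|)^{1-d}.$$

**Lemma 3.1.** *For $r>0$ and $x,y\in\mathbb R^d$,*
$$\mu\big(L_r(x)\cap L_r(y)\big)\le c(r)\,h(x-y).$$

*Proof.* If a line with direction $w$ meets both balls, the projection of $x-y$ onto $w^\perp$ has length at most $2r$. Such directions form two spherical caps of total $\sigma$-measure at most $c\min\{1,r/|x-y|\}^{d-1}$. For each of them, the integrand in (2.1) is at most $\kappa r^{d-1}$. ∎

We write $c_1$ for the constant $c(2)$ of this lemma. It serves for all $r\le2$.

**Lemma 3.2.** *An event $E$ that is invariant under translations along the first axis has probability $0$ or $1$.*

*Proof.* Given $\varepsilon>0$, choose $r$ and an event $F_0$ determined by $\omega\cap L_r(0)$ such that $\mathbb P_u[E\triangle F_0]<\varepsilon$. Its translate $F_t$ by $te_1$ is determined by $\omega\cap L_r(te_1)$ and satisfies the same bound. The events $F_0$ and $F_t$ are independent given that $\omega$ has no line in $L_r(0)\cap L_r(te_1)$. By Lemma 3.1, this condition has probability tending to $1$ as $t\to\infty$. Hence the covariance of $F_0$ and $F_t$ tends to $0$, and $|\mathbb P_u[E]-\mathbb P_u[E]^2|\le4\varepsilon$. ∎

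**Corollary 3.3.** *Almost surely, $\mathcal V$ percolates if $u<u_*(d)$ and does not percolate if $u>u_*(d)$.*

*Proof.* Every component of $\mathcal V$ contains a rational point. Thus $\mathcal V$ percolates with positive probability exactly when $\theta(u)>0$, and then almost surely by Lemma 3.2. Since increasing $u$ amounts to adding independent lines, $\theta$ is non-increasing. ∎

## 4 No percolation at high intensities

**Theorem 4.1.** *If $d\ge3$, then $\theta(u)=0$ for all sufficiently large $u$.*

The proof rests on the following deterministic fact.

**Lemma 4.2.** *Let $a>0$, and let $x_0,\dots,x_n\in\mathbb R^d$ satisfy $|x_k-x_{k-1}|=a4^{v(k)}$ for $1\le k\le n$. Then $|x_j-x_i|\ge a(j-i)/2$ for all $i<j$.*

*Proof.* Choose $k\in\{i+1,\dots,j\}$ for which $m=v(k)$ is largest. Since $k\pm2^m$ are multiples of $2^{m+1}$,
$$\{i+1,\dots,j\}\subseteq\{k+t:|t|<2^m\}.\tag{4.1}$$
In particular, $j-i<2^{m+1}$. For $0<t<2^m$ we have $v(k\pm t)=v(t)$, and for each $s<m$ exactly $2^{m-s-1}$ of these $t$ have $v(t)=s$. So the steps between $x_i$ and $x_j$ other than the $k$-th have total length at most
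$$2\sum_{s=0}^{m-1}2^{m-s-1}a4^s=a(4^m-2^m).$$
The $k$-th step has length $a4^m$. Hence $|x_j-x_i|\ge a2^m\ge a(j-i)/2$. ∎

*Proof of Theorem 4.1.* Let $c_2=\kappa2^{1-d}$, which is the measure of $L_{1/2}(x)$. Since $d\ge3$, we can fix $a\ge1$ so large that
$$c_1\sum_{t\ge1}(1+at/2)^{1-d}\le c_2/2.\tag{4.2}$$
Put $r_k=a4^{v(k)}$. Let $N_k$ be a maximal subset of the sphere $\partial B(0,r_k)$ with mutual distances greater than $1/2$. Every point of the sphere is within $1/2$ of $N_k$, and comparing volumes gives $|N_k|\le(4r_k+1)^d\le(5r_k)^d$.

Let $W_n$ be the set of walks $(x_0,\dots,x_n)$ with $x_0=0$ and $x_k-x_{k-1}\in N_k$ for all $k$. Since $\sum_{k\le n}v(k)=\sum_{s\ge1}\lfloor n/2^s\rfloor\le n$,
$$|W_n|\le\prod_{k=1}^n\big(5a4^{v(k)}\big)^d\le(20a)^{dn}.\tag{4.3}$$

Suppose that $0$ lies in an unbounded component $\mathcal C$ of $\mathcal V$. If $B(x_{k-1},1/2)$ meets $\mathcal C$, then $\mathcal C$, being connected and unbounded, also meets $\partial B(x_{k-1},r_k)$. So there is $x_k\in x_{k-1}+N_k$ such that $B(x_k,1/2)$ meets $\mathcal C$. Starting from $x_0=0$, we obtain a walk in $W_n$ for which every ball $B(x_k,1/2)$ contains a vacant point. The cylinder around a line of $L_{1/2}(x_k)$ would cover this ball. Therefore $\omega$ has no line in
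$$U=\bigcup_{k=1}^nL_{1/2}(x_k).$$

For each fixed walk in $W_n$, Bonferroni's inequality, Lemmas 3.1 and 4.2, and (4.2) give
$$\mu(U)\ge nc_2-\sum_{1\le i<j\le n}c_1h(x_j-x_i)\ge nc_2/2.$$
Together with (4.3), this yields
$$\theta(u)\le\big((20a)^de^{-uc_2/2}\big)^n\quad\text{for all } n.$$
Thus $\theta(u)=0$ for $u>(2d/c_2)\log(20a)$. ∎

## 5 Percolation at low intensities

**Theorem 5.1.** *If $d\ge4$ and $u$ is sufficiently small, then $\mathcal V\cap\mathbb R^2$ percolates almost surely, and $\theta(u)\ge1-cu$.*

Call two sites $x,y\in\mathbb Z^2$ *linked* if, for some $k\ge1$, there are sites $x=x_0,x_1,\dots,x_k=y$ in $\mathbb Z^2$ and lines $l_1,\dots,l_k\in\omega$ with
$$l_i\in L_2(x_{i-1})\cap L_2(x_i),\qquad 1\le i\le k.$$

**Lemma 5.2.** *If $d\ge4$ and $u$ is sufficiently small, then for all $x,y\in\mathbb Z^2$,*
$$\mathbb P_u[x\text{ and }y\text{ are linked}]\le2c_1u\,h(x-y).$$

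*Proof.* Since $d-1>2$, the constant $K=2^d\sum_{z\in\mathbb Z^2}h(z)$ is finite. One of $|z|$ and $|x-z|$ is at least $|x|/2$, so
$$h(z)h(x-z)\le2^{d-1}h(x)\big(h(z)+h(x-z)\big).$$
Summing over $z\in\mathbb Z^2$ gives $h*h\le Kh$. The $k$-fold convolution on $\mathbb Z^2$ therefore satisfies $h^{*k}\le K^{k-1}h$.

If $x$ and $y$ are linked, take a chain with $k$ minimal. Its lines are distinct: if $l_i=l_j$ with $i<j$, we could delete $x_i,\dots,x_{j-1}$. We apply (2.3) and Lemma 3.1, and sum over $k$ and $x_1,\dots,x_{k-1}$. For $u\le1/(2c_1K)$, the probability in question is at most
$$\sum_{k\ge1}(c_1u)^kh^{*k}(x-y)\le c_1u\,h(x-y)\sum_{k\ge1}(c_1uK)^{k-1}\le2c_1u\,h(x-y).\qquad∎$$

*Proof of Theorem 5.1.* Declare an edge of $\mathbb G$ open if it is contained in $\mathcal V$. If an edge is closed, some line of $\omega$ passes within distance $1$ of it, and hence within distance $2$ of both endpoints of the edge of $\mathbb Z^2$ that crosses it. All sites of a blocking circuit are therefore linked to each other. By duality and Lemma 5.2,
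$$\mathbb P_u[\text{the open cluster of }o\text{ is finite}]\le2c_1u\sum_{s\ge1}\sum_{s'\ge0}(1+s+s')^{1-d}\le cu,$$
where the double sum converges because $d\ge4$. So $o$ lies in an unbounded component of $\mathcal V\cap\mathbb R^2$ with probability at least $1-cu$. Translation invariance gives $\theta(u)\ge1-cu$, and Lemma 3.2 gives the almost sure statement. ∎

The proofs of (1.1) and (1.2) are now complete. We also record the complementary result of [13] for $d=3$. The argument is theirs, with quadrilaterals in place of triangles.

**Proposition 5.3.** *If $d=3$ and $u>0$, then almost surely $\mathcal V\cap\mathbb R^2$ does not percolate.*

*Proof.* For $a\in\{1,2,4,\dots\}$, let $M_a$ be the set of lines $\{(t,\,y+\alpha t,\,z+\beta t):t\in\mathbb R\}$ with
$$2a\le y\le3a,\qquad|z|\le\tfrac12,\qquad|\alpha|\le\tfrac14,\qquad|\beta|\le\tfrac1{8a}.$$
By (2.1), $\mu$ has density $c(1+\alpha^2+\beta^2)^{-2}$ in these coordinates. Hence $\mu(M_a)\ge c'$ for all $a$. The cylinder around a line of $M_a$ covers the segment $\{(t,y+\alpha t,0):|t|\le4a\}$, which crosses the rectangle $[-4a,4a]\times[a,4a]$ lengthwise.

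Consider the four images of $M_a$ under quarter turns about the third axis. If each contains a line of $\omega$, the resulting segments enclose $(-a,a)^2$. All these sets of lines, for all $a$, are disjoint, as one sees from the slopes and intercepts of the projections to $\mathbb R^2$. By the second Borel–Cantelli lemma, $(-a,a)^2$ is almost surely enclosed for infinitely many $a$. ∎

## 6 Percolation at low intensities in dimension three

**Theorem 6.1** (Hilário, Sidoravicius and Teixeira [7])**.** $u_*(3)>0$.

As in [7], we replace the plane by a rough surface. Ours is a sum of periodic folds at all scales, in the spirit of Assouad's embedding [2]. It is arranged so that no line comes near five points of a walk like that of Section 4.

Identify $\mathbb R^3$ with the polynomials $q(t)=q_0+q_1t+q_2t^2$. Write $\|\cdot\|$ for the $\ell^1$-norm, both on $\mathbb R^3$ and on $\mathbb R^2$. On polynomials it is submultiplicative. Let $A=10^4$ and $b_m=A^{m^2}$, so that $b_{m-1}\le A^{-m}b_m$. For $m\ge1$ and $x=(\xi,\eta)\in\mathbb R^2$, set
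$$\phi_m(x)=\frac{\operatorname{dist}(\xi,2b_m^2\mathbb Z)+t\operatorname{dist}(\eta,2b_m^2\mathbb Z)}{b_m},\qquad\Phi(x)=\sum_{m\ge1}(t-m)\,\phi_m(x).$$
We have $\phi_m(0)=0$ and
$$\|\phi_m(x)-\phi_m(y)\|\le\min\{2b_m,\ \|x-y\|/b_m\}.\tag{6.1}$$
Since $\sum_m(m+1)/b_m\le1$, the series converges and $\|\Phi(x)-\Phi(y)\|\le\|x-y\|$.

Call $(x,y)$ an *$m$-step* if
$$\|x-y\|\le4b_m^2\quad\text{and}\quad\|\phi_m(x)-\phi_m(y)\|\ge b_m/2.$$
Call it an *$m$-pair* if the same holds with $5b_m^2$ and $b_m/4$ on the right-hand sides.

**Lemma 6.2.** *Let $\Gamma$ be a connected union of edges of $\mathbb Z^2$ or of $\mathbb G$, with $\ell^\infty$-diameter at least $4b_m^2$. For every $x\in\Gamma$ there is $y\in\Gamma$ such that $(x,y)$ is an $m$-step. If $x\in\mathbb Z^2$, one can take $y\in\mathbb Z^2$.*

*Proof.* Follow $\Gamma$ from $x$ until one coordinate has first changed by $2b_m^2$. On the way, the corresponding coefficient of $\phi_m$ takes both values $0$ and $b_m$, and it does so at sites of $\mathbb Z^2$ if $x\in\mathbb Z^2$. One of these values differs from its value at $x$ by at least $b_m/2$. ∎

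**Lemma 6.3.** *Every $m$-pair satisfies $\|\Phi(x)-\Phi(y)\|\ge b_m/8$. For each line $l$, there are at most two values of $m$ for which some $m$-pair $(x,y)$ has $l\in L_2(\Phi(x))\cap L_2(\Phi(y))$.*

*Proof.* For an $m$-pair, write $\Phi(x)-\Phi(y)=T+R$ with $T=(t-m)(\phi_m(x)-\phi_m(y))$. Then $T(m)=0$. The constant and leading coefficients of $T$ show that $\|T\|\ge b_m/4$. By (6.1),
$$\|R\|\le\sum_{1\le s<m}2(s+1)b_s+\sum_{s>m}5(s+1)\frac{b_m^2}{b_s}\le22m^2A^{-m}b_m.$$
The first claim follows.

Now suppose that $l$ has direction $q$, with $\|q\|=1$, and passes within distance $2$ of $\Phi(x)$ and $\Phi(y)$. Then $\tau q=T+R'$ for some $\tau\in\mathbb R$, where
$$\|R'\|\le\|R\|+4\sqrt3\le30m^2A^{-m}b_m.$$
Thus $|\tau|\ge b_m/8$. Evaluating at $t=m$ gives
$$|q(m)|\le\frac{m^2\|R'\|}{|\tau|}\le240m^4A^{-m}<\frac1{3(m+2)^2}.$$
If this held for all $m$ in a three-element set $J$, Lagrange interpolation would give
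$$1=\|q\|\le\sum_{m\in J}|q(m)|\prod_{m'\in J\setminus\{m\}}\frac{1+m'}{|m-m'|}\le\sum_{m\in J}|q(m)|(m+2)^2<1,$$
a contradiction. ∎

A walk $x_0,\dots,x_{n-1}$ in $\mathbb Z^2$ is *admissible* if $(x_{k-1},x_k)$ is a $(v(k)+1)$-step for $1\le k<n$.

**Lemma 6.4.** *For an admissible walk, no line lies in $L_2(\Phi(x_i))$ for more than four indices $i$.*

*Proof.* For $i<j$, choose $k\in\{i+1,\dots,j\}$ with $v(k)$ largest, and put $m=v(k)+1$. By (4.1), fewer than $2^m$ other steps lie between $x_i$ and $x_j$, and each has length at most $4b_{m-1}^2$. Their total length is at most $b_m^2/4$. Hence $(x_i,x_j)$ is an $m$-pair, by (6.1).

Now $v(k)$ is the position of the highest binary digit in which $i$ and $j$ differ. Given a line $l$, Lemma 6.3 therefore provides two positions such that any two indices $i\neq j$ with $l\in L_2(\Phi(x_i))\cap L_2(\Phi(x_j))$ differ in at least one of them. There can be at most four such indices. ∎

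*Proof of Theorem 6.1.* Declare an edge $e$ of $\mathbb G$ open if $\Phi(e)\subseteq\mathcal V$. If the open cluster of $o$ is infinite, its image under $\Phi$ is vacant and connected, and it is unbounded by Lemmas 6.2 and 6.3. By Corollary 3.3, it suffices to show that for small $u$ a blocking circuit exists with probability less than $1$.

Let $\Gamma$ be a blocking circuit. Since $\Phi$ is $1$-Lipschitz, $\omega$ has a line in $L_2(\Phi(x))$ for every site $x$ of $\Gamma$. Let $M\ge0$ be the least integer such that $\Gamma$ has $\ell^\infty$-diameter less than $4b_{M+1}^2$, and put $n=2^M$. By Lemma 6.2, $\Gamma$ contains an admissible walk $x_0,\dots,x_{n-1}$ with $x_0=(s,0)$ and $1\le s\le4b_{M+1}^2$. The number of such walks in $\mathbb Z^2$ is at most
$$4b_{M+1}^2\prod_{k=1}^{n-1}81\,b_{v(k)+1}^4\le c^n,$$
because $(M+1)^2\le3n$ and $\sum_{k<n}(v(k)+1)^2\le n\sum_{m\ge1}m^22^{-m}=6n$.

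Fix one of these walks. The union of the sets $L_2(\Phi(x_i))$ has measure at most $4\pi n$. If $\omega$ meets each of them, then by Lemma 6.4 the union contains at least $j=\lceil n/4\rceil$ lines of $\omega$. For $u\le1/140$, this has probability at most
$$\frac{(4\pi un)^j}{j!}\le(16\pi eu)^j\le(140u)^{n/4}.$$
A blocking circuit thus exists with probability at most $\sum_{M\ge0}(c'u^{1/4})^{2^M}$, which is less than $1$ for small $u$. ∎

**Remark 6.5.** We close with two comments on the scope of these arguments.

1. The count in this section uses $\mu$ only through (2.2). It therefore gives percolation with positive probability, for small $u$, when $\sigma$ in (2.1) is replaced by any distribution of directions. It does not give the percolation in a slab that is proved in [7].
2. The resulting bounds on $u_*(d)$ are crude, and the counts give no information about $\theta(u_*(d))$.
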